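\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\poly}{poly}

\title{Measurement-Optimal Uniform Compressed Sensing;\\ Without Scanning the Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cand\`es, Romberg and Tao, and Donoho, showed that one matrix with $O(k\log(n/k))$ rows allows every vector in $\R^n$ to be recovered with $\ell_2/\ell_1$ error. This number of rows is optimal. To our knowledge, every decoder that attains it takes $\Omega(n)$ time, and every faster decoder uses asymptotically more rows.

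We give the first scheme that has the optimal number of rows and decodes in sublinear time. For every fixed $\gamma>0$ and all $k\le n^{1/2-\gamma}$, it runs in time $n\cdot 2^{-\Omega(\log^{1-\gamma}n)}$ on signals of polynomial dynamic range, and it tolerates noise in the measurements. The same construction gives $\ell_2/\ell_2$ recovery in this time, with the optimal number of rows and the optimal failure probability $n^{-\Theta(k)}$. The saving over linear time is larger than every power of $\log n$ but smaller than every power of $n$. Decoding in time $\poly(k,\log n)$ remains open.
\end{abstract}

\section{Introduction}

In compressed sensing we observe a short sketch $y=\Phi x$ of a long vector $x\in\R^n$, and want an approximation of $x$ that is about as good as its $k$ largest coordinates. The founding results of the area \cite{crt06,d06} show that $O(k\log(n/k))$ measurements suffice. They have two further properties that account for much of their influence: one matrix serves all vectors, and the error is measured in the Euclidean norm.

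The output has only $O(k)$ nonzero entries, so it is natural to ask for a decoder that does not visit all $n$ coordinates. Such decoders have been studied for twenty years. Those with the optimal number of measurements give up one of the two properties above. This paper shows that both can be kept.

\subsection{Previous work}

Let $x_{-k}$ be $x$ with its $k$ largest coordinates set to zero, and let $x'$ be the output. Three guarantees are relevant here.
\begin{itemize}
\item $\ell_2/\ell_2$: \ $\|x-x'\|_2\le C\|x_{-k}\|_2$.
\item $\ell_2/\ell_1$: \ $\|x-x'\|_2\le C\|x_{-k}\|_1/\sqrt k$.
\item $\ell_1/\ell_1$: \ $\|x-x'\|_1\le C\|x_{-k}\|_1$.
\end{itemize}
A scheme is \emph{for-all}, or uniform, if one matrix works for every $x$. It is \emph{for-each} if a random matrix works for any fixed $x$ with good probability. For outputs with $O(k)$ nonzero entries, $\ell_2/\ell_1$ implies $\ell_1/\ell_1$. Uniform $\ell_2/\ell_2$ recovery needs $\Omega(n)$ rows \cite{cdd09}, so $\ell_2/\ell_1$ is the strongest of the three that can hold uniformly with a short sketch.

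\paragraph{Measurements.}
Each guarantee requires $\Omega(k\log(n/k))$ rows \cite{dipw10,pw11}. Dense random matrices meet this bound through the restricted isometry property. They are decoded by linear programming or by iterative thresholding \cite{nt09,bd09}. Both methods compute the correlation of a residual with every column.

\paragraph{Decoding time.}
In the for-each model, Gilbert, Li, Porat and Strauss \cite{glps12} combined the optimal number of rows with time $k\poly(\log n)$. Nakos and Song \cite{ns19} reduced the time to $O(k\log^2(n/k))$.

In the for-all model, Porat and Strauss \cite{ps12} gave the first sublinear-time scheme with the optimal number of rows, for $\ell_1/\ell_1$. Its running time was improved in \cite{glps17}, where $\ell_2/\ell_1$ is singled out as a harder problem. For $\ell_2/\ell_1$, the sublinear-time scheme of Gilbert, Strauss, Tropp and Vershynin \cite{gstv07} uses $k\poly(\log n)$ rows.

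\paragraph{Failure probability.}
An $\ell_2/\ell_2$ scheme with failure probability $\varphi$ needs $\Omega(\log(1/\varphi))$ rows \cite{gnprs13}. With $O(k\log(n/k))$ rows, the best possible failure probability is therefore $(n/k)^{-\Theta(k)}$, and dense random matrices attain it. In sublinear time, Li, Nakos and Woodruff \cite{lnw18} reached $(n/k)^{-k/\log k}$ for $k=n^{\Omega(1)}$, improving on \cite{gnprs13}. They name optimality in all parameters as the final goal for the problem.

\subsection{Our result}

We construct a matrix with $O(k\log(n/k))$ rows that has the uniform $\ell_2/\ell_1$ guarantee and a sublinear-time decoder. It is obtained from a distribution that also has the $\ell_2/\ell_2$ guarantee with the optimal failure probability. For these two guarantees, this shows for the first time that the optimal number of measurements does not force the decoder to scan the universe.

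The result falls short of what one would like in two respects. The running time is $n^{1-o(1)}$, not $\poly(k,\log n)$. We also need $k$ to be polynomially smaller than $\sqrt n$.

\subsection{Notation}

Logarithms are to base two. For $S\subseteq[n]$, the vector $x_S$ agrees with $x$ on $S$ and is zero elsewhere, and $\bar S=[n]\setminus S$. A norm without a subscript is the Euclidean norm, or the operator norm for a matrix.

A matrix $P$ is a \emph{$\delta$-embedding} of a subspace $V$ if $\bigl|\|Pv\|^2-\|v\|^2\bigr|\le\delta\|v\|^2$ for all $v\in V$. In that case
\begin{equation}\label{eq:ip}
|\langle Pv,Pv'\rangle-\langle v,v'\rangle|\le\delta\|v\|\|v'\|\qquad\text{for all }v,v'\in V.
\end{equation}
The matrix has RIP$(s,\delta)$ if it is a $\delta$-embedding of every coordinate subspace of dimension $s$. A \emph{sign matrix} with $m$ rows has independent uniform entries $\pm1/\sqrt m$.

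Running times are for a RAM with unit-cost arithmetic on reals and on $O(\log n)$-bit words. The matrix and its factors are stored in tables of size $\poly(n)$, to which the decoder has random access. As is usual for non-explicit uniform schemes, building these tables is not part of decoding.

\subsection{Technical statements}

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|l|}
\hline
Reference & Guarantee & Failure probability & Rows & Decoding time\\ \hline
\cite{crt06,d06} & $\ell_2/\ell_1$ & for-all & $k\log(n/k)$ & $\poly(n)$\\ \hline
\cite{gstv07} & $\ell_2/\ell_1$ & for-all & $k\poly(\log n)$ & $k^2\poly(\log n)$\\ \hline
\cite{ps12} & $\ell_1/\ell_1$ & for-all & $k\log(n/k)$ & $k^{1-\alpha}n^{\alpha}$\\ \hline
\cite{glps17}$^*$ & $\ell_1/\ell_1$ & for-all & $k\log n$ & $k^{1+\alpha}\poly(\log n)$\\ \hline
Theorem~\ref{thm:all} & $\ell_2/\ell_1$ & for-all & $k\log(n/k)$ & $n\,2^{-\Omega(\log^{1-\gamma}n)}$\\ \hline\hline
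\cite{ns19} & $\ell_2/\ell_2$ & $1/10$ & $k\log(n/k)$ & $k\log^2(n/k)$\\ \hline
\cite{lnw18}$^*$ & $\ell_2/\ell_2$ & $(n/k)^{-k/\log k}$ & $k\log(n/k)$ & $k^2\poly(\log n)$\\ \hline
Theorem~\ref{thm:each} & $\ell_2/\ell_2$ & $n^{-k}$ & $k\log(n/k)$ & $n\,2^{-\Omega(\log^{1-\gamma}n)}$\\ \hline
\end{tabular}
\caption{Results for a constant approximation factor and polynomial dynamic range, with $O(\cdot)$ omitted. The constants $\alpha,\gamma>0$ are arbitrary. Starred rows are stated for $k=n^{\Omega(1)}$. Our rows assume $k\le n^{1/2-\gamma}$.}
\end{table}

\begin{problem}[uniform $\ell_2/\ell_1$ recovery]
Given $n$ and $k$, design a matrix $\Phi\in\R^{m\times n}$ and a decoder that, for every $x\in\R^n$, computes from $\Phi x$ a vector $x'$ with $\|x-x'\|_2\le C\|x_{-k}\|_1/\sqrt k$. We want $m=O(k\log(n/k))$ and decoding time $o(n)$.
\end{problem}

Fix $\gamma\in(0,1/4)$. Throughout the paper, $C$ and the constants in $O(\cdot)$ may depend on $\gamma$. Put
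\[
t(n,k)=n^{1-\frac{1}{100W}},\qquad W=(\log k)^{\gamma}+\log\log n .
\]
For large $n$ we have $t(n,k)\le n\cdot2^{-(\log n)^{1-\gamma}/200}$.

\begin{theorem}[uniform $\ell_2/\ell_1$ recovery]\label{thm:all}
Let $1\le k\le n^{1/2-\gamma}$. There are a matrix $\Phi\in\R^{m\times n}$, with $m=O(k\log(n/k))$ and columns of norm at most $1$, and a deterministic decoder with the following property. For all $x\in\R^n$ and $\zeta\in\R^m$, given $y=\Phi x+\zeta$ and an integer $T\ge1$, the decoder outputs in time $O(T\cdot t(n,k))$ a $2k$-sparse vector $x'$ with
\[
\|x-x'\|_2\le C\left(\frac{\|x_{-k}\|_1}{\sqrt k}+\|\zeta\|_2\right)+2^{-T}\|x\|_2 .
\]
\end{theorem}

\begin{theorem}[$\ell_2/\ell_2$ recovery with optimal failure probability]\label{thm:each}
Let $1\le k\le n^{1/2-\gamma}$. There are a distribution on matrices $\Phi\in\R^{m\times n}$, with $m=O(k\log(n/k))$, and a decoder with the following property. Given $\Phi x$ and $T\ge 1$, the decoder outputs a $k$-sparse vector $x'$ in time $O(T\cdot t(n,k))$. For each fixed $x$, with probability at least $1-n^{-k}$,
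\[
\|x-x'\|_2\le C\|x_{-k}\|_2+2^{-T}\|x\|_2 .
\]
\end{theorem}

\begin{remark}
The last term is the usual precision term of an iterative decoder. If $\|x\|_2$ is at most $\poly(n)$ times the other error terms, then $T=O(\log n)$ absorbs it into them. The time is then still $n\cdot2^{-\Omega(\log^{1-\gamma}n)}$.
\end{remark}

\subsection{Overview of techniques and difference with previous work}

\subsubsection{Summary of earlier approaches}

Sublinear-time schemes hash the coordinates to a smaller universe and find the heavy buckets. For $\ell_1/\ell_1$, a few hash functions suffice \cite{ps12,glps17}, because the tail has less $\ell_1$ mass than the coordinates that matter.

For $\ell_2/\ell_1$ this is no longer so. Normalize the vector we are looking for to have norm $1$. The tail may then have $\ell_1$ mass of order $\sqrt k$. A coordinate of squared magnitude $\lambda/k$ is one of at most $k/\lambda$ such coordinates, so the tail can spend about $\sqrt\lambda$ times that magnitude on cancelling each of them. Large coordinates thus need more protection than small ones. On the other hand, small coordinates have little signal to spare, and a well-protected code for them is hard to search. The scheme of \cite{gstv07} uses separate measurements for a growing number of scales. We can afford only a constant number, so each of our sketches has to serve a very wide range of $\lambda$.

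\subsubsection{Our approach}

We divide the range of $\lambda$ into a constant number of \emph{bands} $(\lambda_{r-1},\lambda_r]$, where $\log\lambda_r=\Delta\log\lambda_{r-1}$ and $\Delta$ is about $(\log k)^\gamma$. For one band, we partition $[n]$ into \emph{cells}. We encode each cell with its own restricted isometry of order $s\approx\lambda_r$, built from Walsh characters. One dense matrix $G$ then compresses the encodings of all cells to $O(k\log n)$ numbers. We call such a sketch a \emph{unit}, and use a constant number of units per band.

Appendix~\ref{sec:design} gives the construction and defines two terms. A matrix is \emph{sound} if its random parts have the required embedding properties. A perturbation of the sketch is \emph{$\sigma$-tame} if, in each unit, it consists of a corruption of a few cells and noise of norm at most $\sigma$.

\paragraph{Step 1: The tail.}
A unit is not a restricted isometry of order $k$. A tail that is concentrated in one cell can have a very large image. However, this happens in only about $k/s$ cells.

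\begin{lemma}[tails are tame]\label{lem:tail}
\textup{(a)} Suppose that $\Phi$ is sound and has no broken cell. If $\|e\|_\infty\le\tau$ and $\|e\|_1\le k\tau$, then $\Phi e$ is $2\tau\sqrt k$-tame.
\textup{(b)} For each fixed $e\in\R^n$, the vector $\Phi e$ is $4\|e\|$-tame with probability $1-O(n^{-2k})$.
\end{lemma}

\paragraph{Step 2: Removing the corrupted cells.}
The encoding of a cell has dimension $O(s\log n)$, so the corrupted cells have total dimension $O(k\log n)$. We can therefore estimate their encodings as a block-sparse vector and subtract the estimate, without learning which coordinates produced them. What remains has norm $O(1)$.

\paragraph{Step 3: The search step.}
The correlations $f$ of what remains with the columns have a gap. They are about $\sqrt{\lambda_{r-1}/k}$ or more at most coordinates of the band, and $O(1/\sqrt k)$ at almost all other coordinates. Within one cell, $f$ is up to signs a combination of only $s\poly(\log n)$ characters. Raising $f$ to a power $p$ widens the gap enough that a large value stands out in a sum over a whole group of coordinates. One short Walsh--Hadamard transform computes all the group sums.

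\begin{lemma}[search]\label{lem:search}
Let $f:\F_2^d\to\R$ be given as a linear combination of $M'\ge2$ characters. Let $p\ge2$ be even, and let $\ell\ge0$ and $s\ge1$ be integers with $M'^p\le2^{d-\ell}$ and $s\le 2^{d-\ell}$. In time $O(d\,2^{d-\ell}+s2^\ell)$ one can output $s2^\ell$ points with the following property. For every $\theta>0$ such that fewer than $s$ points have $|f|>\theta$, every point with $|f|>2^{\ell/p}\theta$ is in the output.
\end{lemma}

We can afford $p\approx\log n/(\log\lambda_r+\log\log n)$. The groups can then have size $\lambda_{r-1}^{p/2}=n^{\Omega(1/W)}$, and this is the factor that we save. Steps 2 and 3 together give the following.

\begin{lemma}[identification]\label{lem:id}
Let $\Phi$ be sound, let $u$ be $2k$-sparse, and let $z$ be $\sigma$-tame. From $\Phi u+z$ one can compute, in time $O(t(n,k))$, a list $L\subseteq[n]$ of size $kn^{\gamma+o(1)}$ such that
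\[
\|u_{\bar L}\|\le\|u\|/8+\sigma/\delta .
\]
Here $\delta$ is the constant from Table~\ref{tab:const}.
\end{lemma}

\paragraph{Step 4: Estimation.}
We perform one step of hard thresholding with a dense matrix, computing correlations only on $L$. This halves the error, up to the noise level, and we repeat.

\paragraph{Sources of the ideas.}
Amplifying a gap in correlations by powering, and then adding up many candidates, is Valiant's method for the light bulb problem \cite{v15}; see also \cite{kkk18,acw16}. Hashing to a polynomially oversized set of cells with constantly many hash functions comes from \cite{ps12}. The composition of a partial Hadamard matrix with a dense one follows Ailon and Rauhut \cite{ar14}. Hard thresholding is from \cite{bd09}, its block version from \cite{bcdh10}, and its use with an approximate support from \cite{his15}. As in \cite{glps12,ns19}, we ask the list to contain most of the energy, not every heavy coordinate. What we add is the decomposition into very wide bands and the treatment of overloaded cells, which together make Valiant's method usable with the optimal number of rows.

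\subsection{Further consequences and open problems}

\paragraph{Small error.}
Apply Theorem~\ref{thm:all} with sparsity $O(k/\epsilon^2)$, provided this is at most $n^{1/2-\gamma}$. The tail term becomes $\epsilon\|x_{-k}\|_1/\sqrt k$, and the number of rows is $O(\epsilon^{-2}k\log n)$. This is the form of the $\ell_2/\ell_1$ problem stated in \cite{glps17}.

\paragraph{Other failure probabilities.}
Apply Theorem~\ref{thm:each} with sparsity $k+\lceil\log(1/\varphi)/\log n\rceil$, under the same proviso. This gives failure probability $\varphi$ with $O(k\log(n/k)+\log(1/\varphi))$ rows, matching the lower bounds of \cite{pw11,gnprs13}.

\paragraph{Faster decoding.}
Apart from the search step, a round of the decoder takes time $k^2n^{\gamma+o(1)}$. A faster version of Lemma~\ref{lem:search}, for any encoding of the cells with the same embedding properties, would therefore improve both theorems. We do not know whether time $n^{1-\Omega(1)}$ is possible with the optimal number of rows.

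\appendix

\section{The Linear Sketch}\label{sec:design}

This section defines the matrix and proves that it is sound with high probability. We assume that $n$ is a power of two, by padding with zeros. We also assume that $n$ is large in terms of $\gamma$, since otherwise the identity matrix proves both theorems. Write $N=\log n$. Theorem~\ref{thm:all} uses the construction with $2k$ in place of $k$, so we allow $k\le2n^{1/2-\gamma}$.

\subsection{Standard facts}

\begin{fact}[sign matrices, \cite{a03,bddw08}]\label{fact:sign}
Let $0<\eta<1$. A sign matrix with $m$ rows fails to be an $\eta$-embedding of a fixed subspace of dimension $j$ with probability at most $2\cdot9^je^{-\eta^2m/48}$.
\end{fact}

This is the tail bound of \cite{a03}, with error $\eta/2$, applied to a $1/4$-net of the unit sphere.

\begin{fact}[partial Hadamard matrices, \cite{hr16}]\label{fact:hr}
Fix $\eta>0$. For large $d$ and $s'\le2^d$, there is a multiset $\Omega\subseteq\F_2^d$ of size $O_\eta(s'd^3)$ such that the matrix with entries $(-1)^{a\cdot j}/\sqrt{|\Omega|}$, for $a\in\Omega$ and $j\in\F_2^d$, has RIP$(s',\eta)$.
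\end{fact}

\begin{fact}[random column signs, \cite{kw11}]\label{fact:kw}
Let $F$ have RIP$(s',1/8)$ with $s'\ge40\ln(4/\varphi)$. Let $\Sigma$ be a diagonal matrix of independent uniform signs. For each fixed $v$, we have $\|F\Sigma v\|^2\le\frac32\|v\|^2$ with probability at least $1-\varphi$.
\end{fact}

\subsection{Design of the sketching matrix}

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Notation & Choice & Role\\ \hline
$R$ & $\lceil1/\gamma\rceil$ & number of bands\\ \hline
$D$ & $\lceil3/\gamma\rceil$ & number of units per band\\ \hline
$\delta$ & $1/(500RD)$ & distortion\\ \hline
$\beta$ & $2^{-10}$ & scale of negligible coordinates\\ \hline
$C_1$ & $2^{19}$ & number of cells that may be lost\\ \hline
$C_2$ & $2RDC_1$ & sparsity within a cell\\ \hline
$C_M,\ C_m$ & large, chosen in this order & numbers of rows\\ \hline
\end{tabular}
\caption{Constants of the construction.}\label{tab:const}
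\end{table}

\begin{definition}[bands]
Let
\[
\Delta=(\log(k/\beta))^{1/R},\qquad \lambda_r=2^{\Delta^r}\quad(0\le r\le R),\qquad
\ell=\left\lfloor\frac{N}{12(\Delta+5\log N)}\right\rfloor .
\]
Thus $\lambda_0=2$, $\lambda_R=k/\beta$ and $\ell=o(N)$. Band $r\in[R]$ has the parameters
\[
s=\lceil C_2\lambda_r\rceil,\qquad b=\lfloor C_1k/s\rfloor,\qquad q=(b+1)s .
\]
Let $K$ be the power of two in $[7(b+1)n^\gamma,14(b+1)n^\gamma)$, and define $d$ by $K2^d=n$.
\end{definition}

We omit the index $r$ from these parameters. Note that $b$ may be zero. Since $s=O(k)$,
\begin{equation}\label{eq:params}
bs\le C_1k<q=O(k),\qquad Ks=O(kn^\gamma),\qquad K=O(\sqrt n).
\end{equation}

\begin{lemma}[partitions into cells]\label{lem:disp}
For each band there are bijections $\pi_1,\dots,\pi_D:[n]\to[K]\times\F_2^d$ with the following property. Call the first component of $\pi_t(i)$ the cell of $i$ under $\pi_t$. For all sets $O_1,\dots,O_D$ of at most $7b$ cells each, at most $7bD$ coordinates have their cell in $O_t$ for every $t$.
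\end{lemma}

\begin{proof}
If $b=0$ there is nothing to prove. Otherwise choose the bijections independently and uniformly, and put $j=7bD$. It suffices to consider sets $O_t$ of size exactly $7b$. A fixed set of $j$ coordinates has all its cells in fixed sets $O_1,\dots,O_D$ with probability at most $(7b/K)^{jD}\le n^{-3j}$. There are at most $n^j$ choices for the coordinates and at most $K^{j}\le n^j$ choices for the sets. By a union bound, the bijections fail with probability at most $n^{-j}<1$.
\end{proof}

Fix such bijections for each band. Also fix a matrix $F$ as in Fact~\ref{fact:hr} with RIP$(300sN,\delta/3)$. It has $M'=O(sN^4)$ rows. The order $300sN$ is at most $2^d$, because $s\le O(k)\le O(n^{1/2-\gamma})$ and $2^d=\Omega(\sqrt n)$.

\begin{definition}[sketching matrix $\Phi$]
Let $M=C_MsN$ and $m_0=C_mkN$. There is one \emph{unit} for each band $r$ and each $t\in[D]$. In this unit, let $x_c\in\R^{2^d}$ be the part of $x$ in cell $c$, indexed through $\pi_t$. Define
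\[
\Psi_c=P_cF\Sigma_c,\qquad \Psi x=(\Psi_cx_c)_{c\in[K]}\in(\R^M)^K ,
\]
where $P_c$ is an $M\times M'$ sign matrix and $\Sigma_c$ is a diagonal matrix of uniform signs. The unit measures $G\Psi x$, where $G$ is an $m_0\times KM$ sign matrix.

The matrix $\Phi$ consists of the $RD$ units and one $m_0\times n$ sign matrix $A$. All the random matrices are independent.
\end{definition}

The number of rows is $(RD+1)m_0=O(k\log(n/k))$. We also use the word cell for each of the $K$ blocks of a vector in $(\R^M)^K$.

\begin{claim}[choice of the power]\label{cla:p}
For band $r$, let $p$ be the largest even integer with $M'^p\le2^{d-\ell}$. Then $p\ge2$ and $2^{\ell/p}\le\sqrt{\lambda_{r-1}}$.
\end{claim}

\begin{proof}
By \eqref{eq:params}, $2^d=\Omega(n^{1-\gamma}s/k)$. Hence
\[
2^d/M'^2=\Omega\bigl(n^{1-\gamma}/(ksN^8)\bigr)=\Omega(n^\gamma/N^8),
\]
which exceeds $2^\ell$. So $p\ge2$.

Since $2^d=\Omega(\sqrt n)$, we have $d-\ell\ge N/3$. For $a\ge2$, the largest even integer not exceeding $a$ is at least $a/2$. Therefore $p\ge N/(6\log M')$. Finally $\log M'\le\Delta^r+5\log N$, and so
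\[
\frac p2\log\lambda_{r-1}\ge\frac{N\Delta^{r-1}}{12(\Delta^r+5\log N)}\ge\frac{N}{12(\Delta+5\log N)}\ge\ell .\qedhere
\]
\end{proof}

In particular $M'\le n$. Bounding operator norms by Frobenius norms gives, for every outcome of the random choices,
\begin{equation}\label{eq:norm}
\|\Psi\|\le\sqrt{M'}\sqrt{2^d}\le n .
\end{equation}

\subsection{Sound matrices and tame perturbations}

\begin{definition}[sound matrix]
A cell $c$ of a unit is \emph{broken} if $\Psi_c$ does not have RIP$(s,\delta)$. The matrix $\Phi$ is \emph{sound} if the following three conditions hold.
\begin{enumerate}
\item Every unit has at most $b$ broken cells.
\item In every unit, for every set $S$ of at most $q$ coordinates and every set $B$ of at most $9b$ cells, $G$ is a $\delta$-embedding of
\[
V_{S,B}=\{\Psi v+w:\ \supp v\subseteq S,\ w\text{ vanishes outside }B\}.
\]
\item $A$ has RIP$(3k,\delta)$.
\end{enumerate}
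\end{definition}

\begin{lemma}[soundness]\label{lem:sound}
The matrix $\Phi$ is sound with probability $1-O(n^{-2k})$. With probability $1-O(n^{-4})$ it has no broken cell.
\end{lemma}

\begin{proof}
Fix a unit and a cell $c$, and condition on $\Sigma_c$. The images under $F\Sigma_c$ of the coordinate subspaces of dimension $s$ form at most $n^s$ subspaces. By Fact~\ref{fact:sign}, if $C_M$ is large, then $P_c$ is a $(\delta/3)$-embedding of all of them except with probability $n^{-5s}$. In that case $c$ is not broken.

Cells are independent. So more than $b$ are broken with probability at most $(Kn^{-5s})^{b+1}\le n^{-4q}\le n^{-2k}$. Some cell is broken with probability at most $Kn^{-5}\le n^{-4}$.

Now condition on $\Psi$. Every $V_{S,B}$ lies in one of at most $n^{q+9b}=2^{O(kN)}$ subspaces of the same form. Each has dimension at most $q+9bM=O(kN)$. For large $C_m$, Fact~\ref{fact:sign} and a union bound give the second condition except with probability $n^{-2k}$. The third condition follows in the same way. Finally, there are $O(1)$ units.
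\end{proof}

Call $v\in\R^n$ \emph{spread} in a unit if it is $q$-sparse, vanishes on the broken cells, and has at most $s$ nonzero entries in each cell. If $\Phi$ is sound and $v$ is spread, then
\begin{equation}\label{eq:spread}
\|\Psi v\|\le\sqrt{1+\delta}\,\|v\|,\qquad\|G\Psi v\|\le(1+\delta)\|v\| .
\end{equation}

\begin{definition}[tame perturbation]
A vector $z$ indexed by the rows of $\Phi$ is \emph{$\sigma$-tame} if its part in the rows of $A$ has norm at most $\sigma$, and its part in each unit can be written as $Gw_0+\xi$, where $w_0$ occupies at most $b$ cells, $\|w_0\|\le n\sigma$ and $\|\xi\|\le\sigma$.
\end{definition}

If $z$ is $\sigma$-tame, then $z+\zeta$ is $(\sigma+\|\zeta\|)$-tame for every $\zeta$.

\section{The Tail}

This section proves Lemma~\ref{lem:tail}.

\begin{proof}[Proof of part \textup{(a)}]
We may assume $\tau>0$. Note that $\|e\|\le\tau\sqrt k$. Fix a unit. Fewer than $k/s$ cells have $\|e_c\|_1>s\tau$, so there are at most $b$ such cells. Let $e'$ be the part of $e$ in these cells, and let $e''=e-e'$. Take $w_0=\Psi e'$. By \eqref{eq:norm}, $\|w_0\|\le n\tau\sqrt k$.

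It remains to bound $\xi=G\Psi e''$. We do so by systematic sampling. Give coordinate $i$ a half-open interval of length $|e''_i|/\tau\le1$. Place these intervals consecutively on the line, one cell after another. Draw $U$ uniformly from $[0,1)$. Let $v_i$ be the sign of $e''_i$ if the interval of $i$ meets $U+\mathbb Z$, and let $v_i=0$ otherwise. Then $\mathbb E[\tau v]=e''$.

The intervals of one cell have total length at most $s$, and all the intervals have total length at most $k$. Hence $v$ has at most $s$ nonzero entries per cell and at most $k$ in all. So $v$ is spread, and \eqref{eq:spread} gives
\[
\|\xi\|\le\tau\,\mathbb E\|G\Psi v\|\le(1+\delta)\tau\sqrt k .
\]
The same sampling, applied to all of $e$, writes $e/\tau$ as an average of $k$-sparse vectors with entries in $\{0,\pm1\}$. Therefore $\|Ae\|\le\sqrt{1+\delta}\,\tau\sqrt k$.
\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
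Fix a unit. Apply Fact~\ref{fact:kw} to $F\Sigma_c$ with $\varphi=n^{-5s}$, which is allowed because $300sN\ge40\ln(4n^{5s})$. Then apply Fact~\ref{fact:sign} to $P_c$. Together they show that $\|\Psi_ce_c\|>2\|e_c\|$ with probability at most $2n^{-5s}$.

These events are independent across cells. So more than $b$ of them occur with probability at most $(2Kn^{-5s})^{b+1}\le n^{-4q}\le n^{-2k}$. Suppose that at most $b$ occur, and let $w_0$ be the part of $\Psi e$ in the corresponding cells. Then $\|w_0\|\le n\|e\|$, and $w'=\Psi e-w_0$ has norm at most $2\|e\|$.

The matrix $G$ is independent of $w'$. By Fact~\ref{fact:sign}, $\|Gw'\|\le2\|w'\|\le4\|e\|$ except with probability $n^{-2k}$. Likewise $\|Ae\|\le2\|e\|$ except with probability $n^{-2k}$. A union bound over the units completes the proof.
\end{proof}

\section{The Search Step}

This section proves Lemma~\ref{lem:search}.

\begin{proof}
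Write $f(j)=\sum_{a\in\Omega}c_a(-1)^{a\cdot j}$ with $|\Omega|=M'$. Split each point as $j=(j',j'')$ with $j'\in\F_2^{d-\ell}$ and $j''\in\F_2^\ell$, and split each $a$ in the same way. A \emph{group} is the set of the $2^\ell$ points that share $j'$. Its sum is
\[
Q(j')=\sum_{j''}f(j',j'')^p
=2^\ell\sum_{\substack{a_1,\dots,a_p\in\Omega\\ a_1''+\dots+a_p''=0}}c_{a_1}\cdots c_{a_p}\,(-1)^{(a_1'+\dots+a_p')\cdot j'} .
\]
Enumerating the $M'^p\le2^{d-\ell}$ tuples gives all the Fourier coefficients of $Q$ in time $O(p2^{d-\ell})$, and $p\le d$. One Walsh--Hadamard transform then gives all the values of $Q$. We output the $s$ groups with the largest values.

Let $\theta$ be as in the statement. Since $p$ is even, every term $f(j)^p$ is nonnegative. A group that contains a point with $|f|>2^{\ell/p}\theta$ therefore has $Q>2^\ell\theta^p$. Conversely, a group with $Q>2^\ell\theta^p$ contains a point with $|f|>\theta$. So fewer than $s$ groups have $Q>2^\ell\theta^p$, and all of them are output.
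\end{proof}

\section{The Identification Step}

This section proves Lemma~\ref{lem:id}. We describe the procedure, analyze one unit, combine the units, and bound the running time. The matrix $\Phi$ is sound throughout.

\subsection{The procedure}

Let $\mathcal H$ be the operator that keeps the $3b$ cells of largest norm and sets the others to zero. All ties are broken by index. For each unit, with data $y'$, do the following.
\begin{enumerate}
\item Start from $w=0$, and repeat $N+1$ times the update $w\leftarrow\mathcal H\bigl(w+G^\top(y'-Gw)\bigr)$. Call the result $\wh w$.
\item Compute $\rho=y'-G\wh w$ and $G^\top\rho$. Define $f=\Psi^\top G^\top\rho\in\R^n$, but do not compute it.
\item On cell $c$, the vector $f$ equals $\Sigma_cF^\top P_c^\top(G^\top\rho)_c$. Up to the signs $\Sigma_c$, this is a combination of $M'$ characters, with coefficients $P_c^\top(G^\top\rho)_c/\sqrt{M'}$. For every cell, apply Lemma~\ref{lem:search} to this combination, with $p$ from Claim~\ref{cla:p}. Add the output coordinates to $L$.
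\end{enumerate}

Multiplying the input by a positive scalar does not change $L$. If $\sigma\ge\delta\|u\|$, the bound in Lemma~\ref{lem:id} holds for every $L$. So we assume from now on that
\[
\|u\|=1,\qquad\sigma\le\delta,
\]
and prove that $\|u_{\bar L}\|^2\le1/64$.

\subsection{Analysis of one unit}

The data are $y'=G(\Psi u+w_0)+\xi$, with $w_0$ and $\xi$ as in the definition of tameness. Let $B_1$ consist of the broken cells, the cells occupied by $w_0$, and the cells that contain more than $s$ elements of $\supp u$. There are at most $b$ cells of each kind, so $|B_1|\le3b$.

Write $u=u^1+u^2$, where $u^2$ is the part of $u$ in the cells of $B_1$. Then $u^1$ is spread. Put
\[
w_1=w_0+\Psi u^2,\qquad\xi_1=G\Psi u^1+\xi,\qquad\text{so that}\qquad y'=Gw_1+\xi_1 .
\]
The vector $w_1$ vanishes outside $B_1$. By \eqref{eq:norm} and \eqref{eq:spread}, $\|w_1\|\le2n$ and $\|\xi_1\|\le1+2\delta\le1.1$.

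\begin{claim}[removing the corrupted cells]\label{cla:block}
We have $\|w_1-\wh w\|\le8$ and $\|\rho\|\le10$.
\end{claim}

\begin{proof}
Consider one update, from $w$ to $w^+=\mathcal H(a)$, where $a=w+G^\top(y'-Gw)$. Let $B$ be the set of cells occupied by $w_1$, $w$ or $w^+$, so $|B|\le9b$. Let $a_B$ be the restriction of $a$ to these cells.

Among vectors that occupy at most $3b$ cells, $w^+$ is a closest one to $a$. Both $w^+$ and $w_1$ vanish outside $B$, so $\|w^+-a_B\|\le\|w_1-a_B\|$. Also
\[
a_B-w_1=\bigl((G^\top G-I)(w_1-w)+G^\top\xi_1\bigr)_B .
\]
Applying \eqref{eq:ip} on $V_{\emptyset,B}$ gives
\[
\|w^+-w_1\|\le2\|a_B-w_1\|\le2\delta\|w-w_1\|+2\sqrt{1+\delta}\,\|\xi_1\|\le\tfrac12\|w-w_1\|+3\|\xi_1\| .
\]
After $N+1$ updates, the error is at most $2^{-N-1}\cdot2n+6\|\xi_1\|\le8$.

Finally, $\rho=G(w_1-\wh w)+\xi_1$, and $w_1-\wh w$ occupies at most $6b$ cells. So $\|\rho\|\le8\sqrt{1+\delta}+1.1\le10$.
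\end{proof}

Let $\theta=\sqrt{\beta/(4k)}$. Call a cell \emph{noisy} if it is not broken and contains at least $s$ coordinates with $|f_i|>\theta$.

\begin{claim}[the background is small]\label{cla:noisy}
At most $b$ cells are noisy.
\end{claim}

\begin{proof}
Suppose not. Choose $s$ such coordinates from each of $b+1$ noisy cells, forming a set $S$ of size $q$. By \eqref{eq:params},
\[
\|f_S\|^2>q\theta^2>C_1\beta/4=128 .
\]
On the other hand, every unit vector $v$ supported on $S$ is spread. Hence $\langle v,f\rangle=\langle G\Psi v,\rho\rangle\le10(1+\delta)\le11$. This gives $\|f_S\|^2\le121$, a contradiction.
\end{proof}

Let $O$ consist of the cells of $B_1$, the cells occupied by $\wh w$, and the noisy cells. Then $|O|\le7b$. Let $J$ be the set of elements of $\supp u$ whose cell is not in $O$.

\begin{claim}[the signal is preserved]\label{cla:signal}
We have $\|f_J-u_J\|\le13\delta$.
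\end{claim}

\begin{proof}
Let $v$ be a unit vector supported on $J$. It is spread. Put $w_2=w_1-\wh w$, so that $\rho=G(\Psi u^1+w_2)+\xi$ and
\[
\langle v,f\rangle=\langle G\Psi v,\,G(\Psi u^1+w_2)\rangle+\langle G\Psi v,\xi\rangle .
\]
The second term has absolute value at most $(1+\delta)\sigma\le2\delta$.

The vectors $\Psi v$ and $\Psi u^1+w_2$ both lie in $V_{S,B}$, where $S=\supp u$ and $B$ is the set of at most $6b$ cells occupied by $w_2$. By \eqref{eq:ip}, \eqref{eq:spread} and Claim~\ref{cla:block}, the first term differs from $\langle\Psi v,\Psi u^1+w_2\rangle$ by at most
\[
\delta\sqrt{1+\delta}\,\bigl(\sqrt{1+\delta}+8\bigr)\le10\delta .
\]
The vectors $\Psi v$ and $w_2$ occupy disjoint cells, so $\langle\Psi v,w_2\rangle=0$.

In each cell outside $B_1$, the vectors $v$ and $u^1$ are supported on a common set of at most $s$ coordinates. Apply \eqref{eq:ip} in each such cell and sum using the Cauchy--Schwarz inequality. This gives $|\langle\Psi v,\Psi u^1\rangle-\langle v,u^1\rangle|\le\delta$.

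Since $\langle v,u^1\rangle=\langle v,u\rangle$, we conclude that $|\langle v,f-u\rangle|\le13\delta$. The claim follows by maximizing over $v$.
\end{proof}

\subsection{Guarantees of the procedure}

For $r\in[R]$, let
\[
I_r=\{i:\ \lambda_{r-1}\beta/k<u_i^2\le\lambda_r\beta/k\} .
\]
Let $i\in I_r$. Suppose that in some unit of band $r$ we have $i\in J$ and $|f_i|\ge|u_i|/2$. Then Claim~\ref{cla:p} gives
\[
|f_i|>\sqrt{\lambda_{r-1}}\,\theta\ge2^{\ell/p}\theta .
\]
The cell of $i$ is neither broken nor noisy, so fewer than $s$ of its coordinates have $|f|>\theta$. By Lemma~\ref{lem:search}, $i\in L$.

Since $\lambda_R\beta/k=1$, every element of $\supp u\setminus L$ is therefore of one of three kinds.

\paragraph{1. Coordinates below all bands.}
These have $u_i^2\le2\beta/k$, and there are at most $2k$ of them. Their energy is at most $4\beta=1/256$.

\paragraph{2. Coordinates of $I_r$ whose cell lies in $O$ in all $D$ units of band $r$.}
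By Lemma~\ref{lem:disp}, there are at most $7bD$ of them for each $r$. We have $b\le C_1k/(C_2\lambda_r)$. So their total energy, over all bands, is at most
\[
\sum_{r=1}^R7bD\cdot\frac{\lambda_r\beta}{k}\le\frac{7RDC_1\beta}{C_2}=3.5\beta\le\frac1{256}.
\]

\paragraph{3. Coordinates with $i\in J$ and $|f_i|<|u_i|/2$ in some unit.}
Each satisfies $u_i^2\le4(f_i-u_i)^2$ in that unit. By Claim~\ref{cla:signal}, their total energy is at most $RD\cdot4(13\delta)^2\le1/256$.

\medskip
Adding the three bounds gives $\|u_{\bar L}\|^2\le3/256<1/64$, as required.

\subsection{Running time and size of the list}

Each unit adds $Ks2^\ell=O(kn^\gamma2^\ell)=kn^{\gamma+o(1)}$ coordinates to $L$. The steps have the following costs.
\begin{itemize}
\item The $O(N)$ products with $G$ and $G^\top$ take time $O(Nm_0KM)=O(k^2n^\gamma N^3)$.
\item The products with the matrices $P_c^\top$ take time $O(KMM')=O(k^2n^\gamma N^5)$.
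\item The searches take time $O(Kd\,2^{d-\ell}+Ks2^\ell)=O(Nn2^{-\ell})+kn^{\gamma+o(1)}$.
\end{itemize}
Since $k^2n^\gamma\le4n^{1-\gamma}$, the total is $O(Nn2^{-\ell})+n^{1-\gamma+o(1)}$.

We have $\Delta\le(\log k)^\gamma+2$, and hence $\ell\ge N/(66W)-1$ for large $n$. Moreover $W\to\infty$ and $N/W=\Omega(N^{1-\gamma})$. So both terms are $O(t(n,k))$. This completes the proof of Lemma~\ref{lem:id}. \qed

\section{Putting It All Together}

The decoder receives $y$ and $T$. Let $y_A$ be the part of $y$ in the rows of $A$. The decoder starts from $x^0=0$ and does the following for $j=0,\dots,T-1$.
\begin{enumerate}
\item Apply the identification procedure to $y-\Phi x^j$, obtaining a list $L$.
\item Compute the entries of $g=A^\top(y_A-Ax^j)$ that are indexed by $L$.
\item Let $x^{j+1}$ consist of the $k$ entries of largest magnitude of $x^j+g_L$.
\end{enumerate}
It outputs $x^T$. Outside the identification procedure, a round takes time $O((k+|L|)m_0)=k^2n^{\gamma+o(1)}$. So the total time is $O(T\cdot t(n,k))$, for every input.

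\begin{lemma}[estimation]\label{lem:est}
Let $\Phi$ be sound, and let $y=\Phi h+z$, where $h$ is $k$-sparse and $z$ is $\sigma$-tame. Then
\[
\|x^T-h\|\le2^{-T}\|h\|+6\sigma/\delta .
\]
\end{lemma}

\begin{proof}
In round $j$, the vector $u=h-x^j$ is $2k$-sparse and $y-\Phi x^j=\Phi u+z$. So Lemma~\ref{lem:id} applies.

Let $a=x^j+g_L$, and let $S$ be the union of the supports of $h$, $x^j$ and $x^{j+1}$. Then $|S|\le3k$. Since $x^{j+1}$ is a best $k$-sparse approximation of $a$, we have $\|x^{j+1}-h\|\le2\|a_S-h\|$, as in Claim~\ref{cla:block}. Also
\[
a_S-h=(g-u)_{L\cap S}-u_{\bar L}.
\]
The RIP of $A$ gives $\|(g-u)_S\|\le\delta\|u\|+\sqrt{1+\delta}\,\sigma$. Combining this with Lemma~\ref{lem:id},
\[
\|x^{j+1}-h\|\le2\left(\delta\|u\|+1.1\sigma+\frac{\|u\|}8+\frac\sigma\delta\right)\le\frac12\|x^j-h\|+\frac{3\sigma}\delta .
\]
The lemma follows by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
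Use the construction with $2k$ in place of $k$. The bound on $\Delta$ used for the running time remains valid with the original $k$, so the time is still $O(T\cdot t(n,k))$. By Lemma~\ref{lem:sound}, we can fix an outcome that is sound and has no broken cell.

Given $x$, put $e=x_{-2k}$, $h=x-e$ and $\tau=\|x_{-k}\|_1/k$. The $k$ largest entries of $x_{-k}$ each have magnitude at least $\|e\|_\infty$. Hence
\[
\|e\|_\infty\le\tau,\qquad\|e\|_1\le k\tau,\qquad\|e\|\le\tau\sqrt k .
\]
By Lemma~\ref{lem:tail}(a), the perturbation $\Phi e+\zeta$ is $\sigma$-tame with $\sigma=2\tau\sqrt{2k}+\|\zeta\|$. Lemma~\ref{lem:est} now gives
\[
\|x-x^T\|\le\|e\|+\frac{6\sigma}\delta+2^{-T}\|h\|\le C\left(\frac{\|x_{-k}\|_1}{\sqrt k}+\|\zeta\|\right)+2^{-T}\|x\| .
\]
By \eqref{eq:spread}, every column of $\Phi$ has norm at most $2\sqrt{RD+1}$. Dividing $\Phi$ by this constant makes the norms at most $1$ and changes only $C$.
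\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:each}]
Use the random matrix $\Phi$ of Appendix~\ref{sec:design}. Fix $x$, and put $e=x_{-k}$ and $h=x-e$. By Lemmas~\ref{lem:sound} and~\ref{lem:tail}(b), with probability $1-O(n^{-2k})\ge1-n^{-k}$ the matrix is sound and $\Phi e$ is $4\|e\|$-tame. On this event, Lemma~\ref{lem:est} gives
\[
\|x-x^T\|\le(1+24/\delta)\|x_{-k}\|+2^{-T}\|x\| .\qedhere
\]
\end{proof}

\end{document}
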